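\documentclass[a4paper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\A}{\mathcal{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Ba}{\mathfrak{B}}
\newcommand{\s}{\sigma}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\tPi}{\widetilde{\Pi}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{Id}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{remark}
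\newtheorem{ex}[theorem]{Example}

\title{Measure rigidity for\\ algebraic cellular automata without solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $F$ be an algebraic cellular automaton on an Abelian group shift of any dimension. We prove that $F$ has no
soliton if and only if every probability measure invariant under $F$ and the shift is, conditionally on its
Pinsker algebra, the Haar measure of a coset. No permutativity, irreducibility or ergodicity is assumed. In
dimension one the subgroup defining the coset depends only on an odometer factor. This extends theorems of Host,
Maass and Mart\'{\i}nez, of Pivato and of Sablik, and gives a positive characteristic counterpart of a theorem of
Einsiedler and Lindenstrauss. The Pinsker algebra cannot be removed from the statement: addition modulo $2$
preserves uncountably many weakly mixing measures of full support and zero entropy.
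\end{abstract}

\section{Introduction}

A cellular automaton (CA) $F$ commutes with the shift $\s$, and it is an old problem to describe the probability
measures preserved by both. For $F=\id+\s$ on $(\Z/2\Z)^{\Z}$, which is Ledrappier's example \cite{Led}, this is
a symbolic version of Furstenberg's $\times2,\times3$ problem \cite{Fur}. By analogy with Rudolph's theorem
\cite{Rud}, one expects all the entropy of such a measure to have an algebraic origin.

B. Host, A. Maass and S. Mart\'{\i}nez \cite{HMM} proved results of this kind for affine rules on $\Z/p\Z$ with a
neighborhood of two cells. M. Pivato \cite{Piv05} and M. Sablik \cite{Sab} extended them to algebraic
bipermutative CA. M. Einsiedler \cite{Ein05} treated algebraic $\Z^d$-actions on zero-dimensional groups under
entropy and strong ergodicity assumptions, and Pivato \cite{Piv08} treated linear CA in any dimension under
multiple mixing. These theorems conclude that the measure is a Haar measure. They have to restrict the measure,
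because many other invariant measures have positive entropy \cite{KS,Ein04}. For a general invariant measure of
the rule $x_0x_1$ on a finite group, M. Tal \cite{Tal} recently showed, improving on \cite{Piv05}, that the law of
$x_0$ given $x_1,x_2,\dots$ is uniform on a coset.

In characteristic zero there is a structure theorem, due to M. Einsiedler and E. Lindenstrauss \cite{EL}. Take a
$\Z^d$-action by automorphisms of a solenoid, with no virtually cyclic factor. Then every ergodic measure is a
finite average of measures, each invariant under a closed subgroup and of zero entropy on the quotient. We prove
a structure theorem of this type for algebraic CA, and we determine exactly for which CA it holds.

We first fix the terminology. An {\em Abelian group shift} is a closed shift-invariant subgroup $X$ of
$\A^{\Z^d}$, where $\A$ is a finite Abelian group. In \cite{Piv05,Sab} the term denotes a full shift $\A^{\Z}$
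with any compact Abelian group law for which $\s$ is an automorphism. That case is included: recode by finitely
many characters which determine $x_0$. An {\em algebraic CA} is a continuous endomorphism $F$ of $X$ which commutes
with the shifts $\s^v$, $v\in\Z^d$. A CA on $\A^{\Z}$ is {\em bipermutative} if it has a local rule on an interval
$[r,s]$, $r<s$, which is bijective in the first variable and in the last one. For such a CA we put
$D_n=\ker F^n$ and $D_\infty=\bigcup_nD_n$, and $p_n$ is the least common $\s$-period of the finite group $D_n$.

Let $\mu$ be an $(F,\s)$-invariant probability measure. Entropy refers to the shift action unless another action
is named. We write $\I(T_1,T_2,\dots)$ for the sigma-algebra of sets invariant mod $\mu$ under $T_1,T_2,\dots$, and
$\lambda_G$ for the Haar measure of a closed subgroup $G$. The two main theorems of \cite{Sab} read as follows.

\begin{theorem}[\cite{Sab}]\label{sab}
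Let $F$ be an algebraic bipermutative CA on $\A^{\Z}$, let $\Sigma$ be a closed $(F,\s)$-invariant subgroup, and
let $\mu$ be an $(F,\s)$-invariant probability measure on $\Sigma$. Suppose that:
\begin{enumerate}
\item $\mu$ is $(F,\s)$-ergodic;
\item $\I(\s)=\I(\s^{\kappa p_1})$, where $\kappa$ is divisible by every prime factor of $|\A|$;
\item $h_\mu(F)>0$;
\item either every infinite $\s$-invariant subgroup of $D_\infty\cap\Sigma$ is dense in $\Sigma$, or $\mu$ is
$\s$-ergodic and every infinite $(F,\s)$-invariant subgroup of $D_\infty\cap\Sigma$ is dense in $\Sigma$.
\end{enumerate}
Then $\mu=\lambda_\Sigma$.
\end{theorem}

A {\em soliton} of $F$ is a nonzero $y\in X$ of finite support such that $F^ny=\s^vy$ for some $n\ge1$ and
$v\in\Z^d$. The term comes from \cite{HST}, where solitons are shown to be the obstruction to asymptotic
randomization. A bipermutative CA has no soliton, since each step lengthens the support of $y$ by $s-r$.

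Let $\Pi$ be the Pinsker algebra of $(X,\mu,\s)$, that is, its largest factor of zero entropy, and let $\mu_x$ be
the conditional measures of $\mu$ given $\Pi$. Our main result drops bipermutativity, the restriction to
dimension one, and all four assumptions of Theorem~\ref{sab}.

\begin{theorem}\label{A}
Let $F$ be an algebraic CA on an Abelian group shift $X\subset\A^{\Z^d}$. The following are equivalent:
\begin{enumerate}
\item[(i)] $F$ has no soliton;
\item[(ii)] for every $(F,\s)$-invariant probability measure $\mu$ and $\mu$-almost every $x$, the measure $\mu_x$
is the Haar measure of a coset $x+G_x$ of a closed subgroup $G_x$.
\end{enumerate}
When they hold, $G_{\s^vx}=\s^vG_x$ and $G_{Fx}=FG_x$, and $x\mapsto G_x$ is measurable for
$\bigvee_{n\ge1,\,v\in\Z^d}\I(F^n\s^v)$.
\end{theorem}

Call $\mu$ a {\em $G$-lift} if it is invariant under translation by the closed shift-invariant subgroup $G$ and its
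image on $X/G$ has zero entropy. If $G_x=G$ almost everywhere, then $\mu$ is a $G$-lift, because the characters of
$X/G$ are then $\Pi$-measurable. By Theorem~\ref{A} this happens whenever every $F^n\s^v$, $n\ge1$, is ergodic. In
dimension one, only finitely many rational eigenvalues have to be excluded.

\begin{theorem}\label{B}
Let $d=1$ and let $F$ have no soliton. There is an integer $q\ge1$, depending only on $X$ and $F$, such that for
every $(F,\s)$-invariant probability measure $\mu$ the map $x\mapsto G_x$ is measurable for
$\bigvee_n\I(F^{q^n},\s^{q^n})$. If $\mu$ is $(F^q,\s^q)$-ergodic, then it is a $G$-lift for a closed subgroup
$G=\s G=FG$.
\end{theorem}

For bipermutative CA the periods can be named. This gives a common generalization of the two cases of
Theorem~\ref{sab}, which was asked for in \cite{Sab}.

\begin{theorem}\label{C}
Let $F$ be an algebraic bipermutative CA on $\A^{\Z}$ and let $\mu$ be $(F,\s)$-invariant. Then $G_x\cap D_\infty$
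is dense in $G_x$, and $x\mapsto G_x$ is measurable for $\bigvee_n\I(\s^{p_n})$. If $\mu$ satisfies assumptions
(1) and (2) of Theorem~\ref{sab}, then
$$\mu=\tfrac1l(\nu+F\nu+\dots+F^{l-1}\nu)$$
for some $l\ge1$, some closed subgroup $G=\s G=F^lG$ in which $G\cap D_\infty$ is dense, and some
$(F^l,\s)$-invariant $G$-lift $\nu$. If $\mu$ is $\s$-ergodic, then $l=1$.
\end{theorem}

These theorems do not classify the measures of zero entropy. One might hope that, as in Furstenberg's conjecture,
the totally ergodic ones are trivial. This fails in the simplest case, for which the existence of an atomless
invariant measure of zero entropy is listed as open in \cite{Tal}.

\begin{theorem}\label{D}
The CA $F=\id+\s$ on $(\Z/2\Z)^{\Z}$ has uncountably many $(F,\s)$-invariant probability measures which are weakly
mixing for $\s$, atomless, of full support and of zero entropy.
\end{theorem}

Section~2 compares entropies in different directions. Section~3 proves Theorems~\ref{A}, \ref{B} and~\ref{C}.
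Section~4 examines the assumptions, recovers Theorem~\ref{sab} and proves Theorem~\ref{D}. Section~5 treats linear
CA over $\Z/m\Z$ in any dimension, and settles the questions of \cite[\S5.2, \S5.3]{Sab}.

Several ideas come from earlier work. The comparison of Pinsker algebras goes back to \cite{Rud}. The invariance
of conditional measures along isometric directions is used in \cite{KaSp,HMM,Ein05,Sab}, and half-space entropies
in \cite{EW,Ein05}. Claim~\ref{c2} is a form of the product structure of \cite{EK}. Propositions~\ref{exchange}
and~\ref{shape} are modelled on the entropy proportionality of \cite{EL}.

\section{Entropy formulas for algebraic CA}

In this section and the next, $F$ has no soliton and $\mu$ is $(F,\s)$-invariant, unless stated otherwise. Since
$\mu$ is carried by $\bigcap_nF^nX$, we may assume that $F$ is onto.

Put $k=|\A|$ and $R=(\Z/k\Z)[t_1^{\pm1},\dots,t_d^{\pm1}]$. The dual group $M$ of $X$, written additively, is an
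$R$-module by $t^v\chi=\chi\circ\s^v$. It is generated by the finite group $\xi$ of characters which depend only on
$x_0$. The map $F\chi=\chi\circ F$ is injective and $R$-linear. We work in the natural extension of $(X,\mu,F)$,
whose dual group is $\tM=\bigcup_nF^{-n}M$. The {\em monomials} $F^nt^v$ form a group $\Z^{d+1}$ which acts on this
extension, and {\em invariant} means invariant under all of them.

For $N\subset\tM$ let $\Ba(N)$ be the sigma-algebra generated by $N$, and put $\Ba=\Ba(M)$. Inside entropies we
write $N$ for $\Ba(N)$. Let $\tPi$ be the Pinsker algebra of the shift action on the natural extension. It is
invariant, and $\Pi=\tPi\cap\Ba$. If $g=F^nt^v$ with $n\ge1$, then $\I(g)\subset\Ba$, since $g$ is the natural
extension of a transformation of $(X,\mu)$.

We use two standard formulas for measure-preserving $\Z^d$-actions \cite{Con,WZ}. Let $\alpha,\beta$ be finite
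partitions, let $\C$ be a sigma-algebra preserved by the action, and let $w:\Z^d\to\R$ be an injective
homomorphism. Then
\begin{align}
h(\alpha\mid\C)&=H\Big(\alpha\ \Big|\ \bigvee_{w(v)>0}\s^{-v}\alpha\vee\C\Big),\label{past}\\
h(\alpha\vee\beta\mid\C)&=h(\beta\mid\C)+h\Big(\alpha\ \Big|\ \bigvee_{v}\s^{-v}\beta\vee\C\Big).\label{AR}
\end{align}
By \eqref{AR}, conditioning on a factor of zero entropy changes no entropy. Put $h(\C)=h(\xi\mid\C)$. If $\C$ is
invariant, this is the entropy of the whole natural extension relative to $\C$, since all the partitions
$F^{-n}\xi$ have the same relative entropy. In particular the natural extension has entropy $h(\xi)<\infty$. For a
shift-invariant $\C$ we therefore have
\begin{equation}\label{test}
h(\C)=h(\xi)\quad\Longrightarrow\quad\C\subset\tPi,
\end{equation}
because $h(\xi)\ge h(\xi\vee\beta)\ge h(\beta)+h(\C)$ for every finite partition $\beta\subset\C$.

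As $\tM$ is finitely generated over $R[F^{\pm1}]$, it has a filtration $0=N_0\subset\dots\subset N_J=\tM$ by
submodules such that each $O_j=N_j/N_{j-1}$ is isomorphic to the quotient of $R[F^{\pm1}]$ by a prime ideal. Let
$K_j$ be the field of fractions of $O_j$, and let $p$ be its characteristic (which depends on $j$). Call $j$
{\em large} if $t_1,\dots,t_d$ are algebraically independent in $K_j$. By the Cayley--Hamilton theorem $F$ is
integral over $R$, so in that case $K_j$ is a finite extension of $\F_p(t)=\F_p(t_1,\dots,t_d)$.

For invariant $\C$, let $h_j(\C)$ be the entropy of the factor $\Ba(N_j)$ relative to $\Ba(N_{j-1})\vee\C$. It is
nonincreasing in $\C$, and \eqref{AR} gives
\begin{equation}\label{sum}
h(\C)=\sum_jh_j(\C).
\end{equation}

The absence of solitons is used only through the next lemma.

\begin{lemma}\label{trans}
If $j$ is large, every monomial $g=F^nt^v$ with $n\ge1$ is transcendental over $\F_p$ in $K_j$.
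\end{lemma}
\begin{proof}
Otherwise $g$ is a root of unity in $K_j$, and after taking a power we may assume that $g=1$ in $K_j$. The module
$M'=\tM/(g-1)\tM$ is a quotient of $M$. The prime ideal defining $O_j$ lies in the support of $\tM$ and contains
$g-1$, so $M'\otimes_{R[F^{\pm1}]}K_j\ne0$. Hence $M'\otimes_R\F_p(t)\ne0$. Clearing denominators in a nonzero
linear form, we obtain a nonzero $R$-linear map $M\to\F_p[t^{\pm1}]$ which vanishes on $(g-1)M$. Its dual is a
nonzero continuous homomorphism $\F_p^{\Z^d}\to X$ which commutes with the shifts and takes values in
$\ker(F^n\s^v-\id)$. The image of the configuration with a single $1$ is a soliton.
\end{proof}

Fix $j$ and an invariant $\C$. For a finite $\F_p$-subspace $U\subset O_j$, let $H_j(U)$ be the entropy, given
$\Ba(N_{j-1})\vee\C$, of lifts to $N_j$ of the elements of $U$. It does not depend on the lifts. The function $H_j$
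is submodular, it is invariant under monomials, and
$$0\le H_j(U')-H_j(U)\le\log p\cdot\dim(U'/U)\qquad\text{for }U\subset U'.$$
If $j$ is not large, a nonzero polynomial in $t$ kills $O_j$. Then $\sum_{v\in[0,n)^d}t^vU$ has dimension
$O(n^{d-1})$, and $h_j(\C)=0$.

Let $j$ be large, and let $\Delta\cong\Z^r$ be a group of monomials whose generators are algebraically independent
in $K_j$. The sum of the spaces $gU$, for $g$ in a box of side $n$ in $\Delta$, has dimension
$(\mathrm{rk}_\Delta U+o(1))n^r$, where $\mathrm{rk}_\Delta U$ is the dimension of $\F_p(\Delta)U$ over
$\F_p(\Delta)$. (For the upper bound, take a basis in $U$ and clear denominators.) Dividing $H_j$ of this sum by
$n^r$ and letting $n\to\infty$, we get the relative entropy $h^\Delta(U)$ of the $\Delta$-action, and
\begin{equation}\label{lip}
0\le h^\Delta(U')-h^\Delta(U)\le\log p\cdot(\mathrm{rk}_\Delta U'-\mathrm{rk}_\Delta U)\qquad\text{for }U\subset U'.
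\end{equation}
So $h^\Delta(U)$ depends only on $\F_p(\Delta)U$. If $r=d$ and $U$ spans $K_j$ over $\F_p(\Delta)$, it equals the
entropy $h_j^\Delta(\C)$ of the $\Delta$-action on $\Ba(N_j)$ relative to $\Ba(N_{j-1})\vee\C$.

\begin{prop}\label{exchange}
Let $j$ be large and $g=F^nt^v$ with $n\ge1$. There is a group of monomials $\Delta\cong\Z^d$ containing $g$ such
that, for every invariant $\C$,
$$\frac{h_j(\C)}{[K_j:\F_p(t)]}=\frac{h_j^\Delta(\C)}{[K_j:\F_p(\Delta)]}.$$
\end{prop}
\begin{proof}
Write $K=K_j$ and $O=O_j$. By Lemma~\ref{trans} we may number the variables so that $g$ is transcendental over
$\Bbbk=\F_p(t_2,\dots,t_d)$. Put $\Delta_0=\langle t_2,\dots,t_d\rangle$ and $\Delta=\langle g,\Delta_0\rangle$.

By \eqref{lip}, the formula $\eta(\Bbbk U)=h^{\Delta_0}(U)$ defines a function on the finite-dimensional
$\Bbbk$-subspaces of $\Bbbk O$. It is monotone, submodular and invariant under monomials, and it increases by at
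most $\log p$ per dimension. Let $a\in\{t_1,g\}$, and let $U\subset\Bbbk O$ be such a subspace which spans $K$ over
$\Bbbk(a)$. Put $U_n=U+aU+\dots+a^{n-1}U$. Then $\eta(U_n)/n$ tends to $h_a$, where $h_{t_1}=h_j(\C)$ and
$h_g=h_j^\Delta(\C)$. By submodularity and invariance the increments $\eta(U_{n+1})-\eta(U_n)$ are nonincreasing.
Hence
\begin{equation}\label{incr}
\eta(U+aU)-\eta(U)\ge h_a.
\end{equation}

Now $K/\Bbbk$ is a function field in one variable. We measure degrees and dimensions over $\Bbbk$, and use two
classical facts \cite[Ch.~1]{Sti}. The pole divisor $(a)_\infty$ has degree $d_a=[K:\Bbbk(a)]$. There is $c_0$ such
that the Riemann--Roch space $\cL(\cD)$ satisfies $|\dim\cL(\cD)-\deg\cD|\le c_0$ whenever $\deg\cD\ge0$.

We consider only divisors supported on the zeros and poles of $t_1$ and $F$. Their Riemann--Roch spaces lie in the
integral closure of $\Bbbk O=\Bbbk[t_1^{\pm1},F^{\pm1}]$, which is a finite $\Bbbk O$-module. So there is
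$c\in K^*$ with $c\,\cL(\cD)\subset\Bbbk O$ for all $\cD$. Put $f(\cD)=\eta(c\,\cL(\cD))$.

Fix an effective $\cE$ such that $\cL(\cE)$ spans $K$ over both $\Bbbk(t_1)$ and $\Bbbk(g)$. If
$\deg\cD>\deg\cE+c_0$, there is a nonzero $z\in\cL(\cD-\cE)$, so $\cL(\cD)\supset z\cL(\cE)$ also spans $K$. Since
$\cL(\cD)+a\cL(\cD)\subset\cL(\cD+(a)_\infty)$, inequality \eqref{incr} gives
$f(\cD+(a)_\infty)\ge f(\cD)+h_a$. Subtracting $(a)_\infty$ repeatedly from a divisor, we deduce
$$f(\cD)\ge\frac{h_a}{d_a}\deg\cD-O(1).$$
Let $b$ be the other element of $\{t_1,g\}$ and take $\cD=\cE+n(b)_\infty$. The subspace
$\sum_{i=0}^nb^i\cL(\cE)$ of $\cL(\cD)$ has dimension at least $(n+1)d_b$, hence bounded codimension. So
$f(\cD)=nh_b+o(n)$, and $h_b/d_b\ge h_a/d_a$. Exchanging $a$ and $b$ finishes the proof.
\end{proof}

\begin{cor}\label{inv}
If $g=F^nt^v$ with $n\ge1$, then $\I(g)\subset\tPi$.
\end{cor}
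\begin{proof}
The sigma-algebra $\I(g)$ is invariant. It has zero entropy for any $\Delta\cong\Z^d$ containing $g$, so
conditioning on it does not change $h_j^\Delta$. By Proposition~\ref{exchange} it does not change $h_j$. Apply
\eqref{sum} and \eqref{test}.
\end{proof}

\section{Proofs of the main theorems}

\subsection{Slopes}

Fix an injective homomorphism $w:\Z^d\to\R$, extended to $\Q^d$. Let $P_b=\sum_{w(v)\ge b}t^v\xi$ be the group of
characters which depend only on the half-space $\{w\ge b\}$. The next lemma splits this filtration into pieces,
on each of which some monomial acts isometrically.

\begin{lemma}\label{slopes}
There are $s_1,\dots,s_l\in\Q^d$ with $w(s_1)<\dots<w(s_l)$, an integer $n_0\ge1$ with $n_0s_i\in\Z^d$, a constant
$c$, and for each $i$ a decreasing family $(M^i_b)_{b\in\R}$ of subgroups with union $\tM$, with the following
properties. Put $g_i=F^{n_0}t^{-n_0s_i}$ and $Q_b=M\cap\bigcap_iM^i_b$.
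\begin{enumerate}
\item[(a)] $t^vM^i_b=M^i_{b+w(v)}$, $\ g_iM^i_b=M^i_b$, and $F^{\pm1}M^i_b\subset M^i_{b-c}$.
\item[(b)] For all $\chi\in\tM$ and $b\in\R$, we have $g_i^{k^n}\chi-\chi\in M^i_b$ for large $n$.
\item[(c)] $P_{b+c}\subset Q_b\subset P_{b-c}$.
\item[(d)] For every $b$, each $\chi\in M$ is congruent mod $Q_b$ to a sum $\chi_1+\dots+\chi_l$ with
$\chi_i\in M\cap\bigcap_{i'\ne i}M^{i'}_b$.
\end{enumerate}
These data do not depend on $\mu$.
\end{lemma}
\begin{proof}
Let $\Lambda$ be the ring of formal sums $\sum a_vt^v$, $a_v\in\Z/k\Z$, which have finitely many nonzero terms in
each half-space $\{w\le b\}$. Let $\Lambda_b$ consist of the sums supported in $\{w\ge b\}$. For each prime
$p\mid k$, the quotient $L=\Lambda/p\Lambda$ is a field. It is complete for the valuation given by the least value
of $w$ on the support, with value group $w(\Z^d)$ and residue field $\F_p$. Thus $\Lambda$ is a finite product of
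local Artinian rings, and $V=\Lambda\otimes_RM$ has finite length.

The total ring of fractions of $R$ is Artinian and maps to $\Lambda$. After localizing to it, the injective map
$F$ becomes bijective. So $F$ is bijective on $V$, and $V=\Lambda\otimes_R\tM$.

The commutative Artinian ring $\Lambda[F]\subset\mathrm{End}(V)$ is a product of local rings. The residue field of
each factor is a finite extension of one of the fields $L$. The valuation extends uniquely to it, with values in
$w(\Q^d)$ and with finite residue field. So $F$ has valuation $w(s)$ there for some $s\in\Q^d$, the {\em slope} of
the factor. If $n_0$ is divisible enough, $z=F^{n_0}t^{-n_0s}-1$ has positive valuation. The non-leading
coefficients of its minimal polynomial over $L$ then have positive valuation. A power of a lift of this
polynomial vanishes at $z$ in the local factor, whose maximal ideal is nilpotent.

Grouping the factors by slope, we obtain $V=V^1\oplus\dots\oplus V^l$, and $z=g_i-1$ satisfies on $V^i$ a relation
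\begin{equation}\label{rel}
z^r=c_0+c_1z+\dots+c_{r-1}z^{r-1},\qquad c_0,\dots,c_{r-1}\in\Lambda_\varepsilon,\quad\varepsilon>0.
\end{equation}
Hence there is a finitely generated $\Lambda_0$-module $V^i_0$ which generates $V^i$ over $\Lambda$ and is stable
under $z$. Put $V^i_b=\Lambda_bV^i_0$. Let $M^i_b$ be the set of $\chi\in\tM$ whose component in $V^i$ lies in
$V^i_b$.

Written in terms of $g_i$, relation \eqref{rel} has a constant term which is a unit of $\Lambda_0$. So
$g_iV^i_b=V^i_b$, and the other assertions of (a) follow from finite generation. By \eqref{rel} again,
$z^rV^i_b\subset V^i_{b+\varepsilon}$, so $z$ is nilpotent on each quotient $V^i_a/V^i_b$ with $a<b$. In
$(\Z/k\Z)[z]/(z^m)$ the group $1+(z)$ has order $k^{m-1}$, which gives (b). Truncation of series shows that
$V=\mathrm{im}(M)+\bigoplus_iV^i_b$ for every $b$. Approximating each component of $\chi$ in this way gives (d).

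For (c), note that $\bigoplus_iV^i_0$ and $\Lambda_0\xi$ are finitely generated $\Lambda_0$-modules which generate
$V$. So it suffices to show that the preimage of $\Lambda_b\xi$ in $M$ is $P_b$. Define $V\to M/P_b$ by
$\lambda\otimes\chi\mapsto\lambda'\chi$, where $\lambda'$ is any sufficiently long truncation of $\lambda$. This
map is well defined, it extends the quotient map of $M$, and it kills $\Lambda_b\xi$. The assertion follows.
\end{proof}

\subsection{Proof of Theorem~\ref{A}}

Assume (i). Fix $b\in\R$ and an invariant sigma-algebra $\C\supset\tPi$. For Theorem~\ref{A} we need only
$\C=\tPi$; the general case is for Theorem~\ref{B}. Put
$$\cH_i=\Ba(M^i_b)\vee\C,\qquad A_i=M\cap\bigcap_{i'\ge i}M^{i'}_b,\qquad\cG_i=\Ba(A_i)\vee\C.$$
Thus $A_1=Q_b$, $A_{l+1}=M$, $\cG_i\subset\cG_{i+1}$ and $\cG_i\subset\cH_i$.

\begin{claim}\label{c1}
For $\chi\in\tM$ we have $\E(\chi\mid\cH_i)=\chi\one_{B_i}$, where $B_i=B_{i,b}(\chi)$ belongs to
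$\I(g_i^{k^n})$ for some $n$ and depends only on the class of $\chi$ mod $M^i_b$.
\end{claim}
\begin{proof}
The function $\zeta=\overline\chi\,\E(\chi\mid\cH_i)$ depends only on the class of $\chi$ mod $M^i_b$. By
Lemma~\ref{slopes}, some $g=g_i^{k^n}$ fixes this class and preserves $\cH_i$. So $\zeta\circ g=\zeta$, and $\zeta$
is $\cH_i$-measurable by Corollary~\ref{inv}. On $B_i=\{\zeta\ne0\}$ we have $\chi=\E(\chi\mid\cH_i)/\zeta$. So
$\chi\one_{B_i}$ is $\cH_i$-measurable, and $\zeta=1$ on $B_i$.
\end{proof}

\begin{claim}\label{c2}
For $\chi\in A_{i+1}$ we have $\E(\chi\mid\cG_i)=\E(\chi\mid\cH_i)$.
\end{claim}
\begin{proof}
Take $g=g_i^{k^n}$ with $g\chi-\chi\in M^i_b$. For $i'>i$, Lemma~\ref{slopes}(a) gives
$gM^{i'}_b=M^{i'}_{b+\delta}$ with $\delta=k^nn_0w(s_{i'}-s_i)>0$. Also $gM=F^{k^nn_0}M\subset M$. It follows that
$g^m\chi-\chi\in A_i$ for all $m\ge0$, and that the groups $g^{-m}A_i$ increase to $M^i_b$. Hence
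$$\|\E(\chi\mid\cG_i)\|_2=\|\E(g^m\chi\mid\cG_i)\|_2=\|\E(\chi\mid\Ba(g^{-m}A_i)\vee\C)\|_2
\xrightarrow[m\to\infty]{}\|\E(\chi\mid\cH_i)\|_2.$$
Two nested orthogonal projections of $\chi$ with the same norm are equal.
\end{proof}

Say that $\chi$ has {\em type $i$} if $\chi\in M\cap\bigcap_{i'\ne i}M^{i'}_b$.

\begin{claim}\label{c3}
If $\chi$ has type $i$, then $\E(\chi\mid\cG_1)=\E(\chi\mid\cH_i)$. For every $\chi\in M$,
$$\E(\chi\mid\cG_1)=\chi\one_{B},\qquad B=\bigcap_iB_{i,b}(\chi).$$
\end{claim}
\begin{proof}
Write $\E_{\cG}$ for the orthogonal projection onto $L^2(\cG)$. The products of a character of $A_{i+1}$ and a
bounded $\C$-measurable function span $L^2(\cG_{i+1})$. So Claim~\ref{c2} says that
$\E_{\cH_i}\E_{\cG_{i+1}}=\E_{\cG_i}$. Taking adjoints, $\E_{\cG_{i+1}}\E_{\cH_i}=\E_{\cG_i}$. A character $\chi$ of
type $i$ lies in $A_{i+1}$ and is $\cH_{i'}$-measurable for all $i'<i$. Therefore
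$\E_{\cH_i}\chi=\E_{\cG_i}\chi=\E_{\cG_{i-1}}\chi=\dots=\E_{\cG_1}\chi$.

For a general $\chi\in M$, take $\chi_1,\dots,\chi_l$ from Lemma~\ref{slopes}(d). Then
$B_{i,b}(\chi_i)=B_{i,b}(\chi)=B_i$, and $\chi_i\one_{B_i}$ is $\cG_1$-measurable by the first assertion and
Claim~\ref{c1}. Multiplying these functions, we see that $\chi\one_B$ is $\cG_1$-measurable. Off $B_i$ we have
$\E(\chi\mid\cH_i)=0$, hence $\E(\chi\mid\cG_1)=0$, because $B_i\in\C\subset\cG_1\subset\cH_i$.
\end{proof}

\begin{claim}\label{c4}
The sigma-algebra $\mathcal T=\bigcap_b(\Ba(P_b)\vee\tPi)$ equals $\tPi$.
\end{claim}
\begin{proof}
It is shift-invariant, and $\tPi\subset\mathcal T\subset\bigvee_{w(v)>0}\Ba(t^v\xi)\vee\tPi$. By \eqref{past},
$h(\mathcal T)=h(\tPi)=h(\xi)$. Apply \eqref{test}.
\end{proof}

Take $\C=\tPi$ and let $b\to\infty$ in Claim~\ref{c3}. Lemma~\ref{slopes}(c), Claim~\ref{c4} and the reverse
martingale theorem give, for $\chi\in M$,
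\begin{equation}\label{main}
\E(\chi\mid\tPi)=\chi\one_{B(\chi)},\qquad B(\chi)=\bigcap_{b\in\Z}\bigcap_iB_{i,b}(\chi).
\end{equation}
The set $B(\chi)$ belongs to $\bigvee_{i,n}\I(g_i^{k^n})\subset\Ba$. So $\chi\one_{B(\chi)}$ is measurable for
$\Ba\cap\tPi=\Pi$, and it equals $\E(\chi\mid\Pi)$.

Thus, for almost every $x$, the translate of $\mu_x$ by $-x$ has Fourier coefficient $1$ on
$E_x=\{\chi\in M:x\in B(\chi)\}$ and $0$ elsewhere. The characters at which a probability measure has Fourier
coefficient $1$ form a group. So this translate is the Haar measure of the annihilator $G_x$ of $E_x$. This proves
(ii) and the assertion on measurability. Since $\tPi$ is invariant, \eqref{main} gives $B(F\chi)=F^{-1}B(\chi)$,
that is, $G_{Fx}=FG_x$. The same holds for the shifts.

Conversely, let $y$ be a soliton, with $F^ny=\s^vy$. Let $\nu$ be the law of $\sum_{u\in\Z^d}\epsilon_u\s^uy$, where
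the $\epsilon_u\in\{0,1\}$ are independent and equal to $1$ with probability $1/3$. Then $F^n\nu=\s^v\nu=\nu$, so
$\mu=\frac1n\sum_{i<n}F^i\nu$ is $(F,\s)$-invariant. Each $F^i\nu$ is a factor of a Bernoulli shift, so it is
ergodic and has trivial Pinsker algebra. Hence $\mu_x=\nu$ on a set of positive measure. If $\chi(y)\ne1$, the
Fourier coefficient
$$\widehat\nu(\chi)=\prod_u\Big(\frac23+\frac13\chi(\s^uy)\Big)$$
has finitely many factors different from $1$, and its modulus lies strictly between $0$ and $1$. So $\nu$ is not
the Haar measure of a coset, and (ii) fails. \qed

\subsection{Proof of Theorem~\ref{B}}

Let $d=1$. Apply Lemma~\ref{slopes} to $w(v)=v$ and to $w(v)=-v$, with a common $n_0$. Call $e=(w,i)$ an
{\em exponent}, and write $s_e$, $g_e$, $V^e$, $M^e_b$ for the corresponding objects. Put $u=t$ in the first case
and $u=t^{-1}$ in the second. Then $\Lambda=(\Z/k\Z)((u))$, $uM^e_b=M^e_{b+1}$, and $M^e_0/M^e_1$ is finite. For an
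$R[F^{\pm1}]$-submodule $N\subset\tM$ and an invariant $\C$, put
$$\gamma_e(N\mid\C)=H\big(N\cap M^e_0\ \big|\ \Ba(N\cap M^e_1)\vee\C\big).$$

For large $j$, let $\phi_j$ be the minimal polynomial of $F$ over $\F_p(t)$ in $K_j$. Its coefficients lie in
$\F_p[t^{\pm1}]$. Let $m_j$ be its degree, and let $m_{e,j}$ be the number of its roots over $\F_p((u))$ of
valuation $w(s_e)$, counted with multiplicity.

\begin{prop}\label{shape}
For every exponent $e$ and every invariant $\C\supset\tPi$,
$$\gamma_e(\tM\mid\C)=\sum_{j\ \mathrm{large}}\frac{m_{e,j}}{m_j}\,h_j(\C).$$
\end{prop}
\begin{proof}
Fix $w$. We prove three inequalities:
\begin{align}
h(\C)&\le\sum_{e=(w,i)}\gamma_e(\tM\mid\C),\label{i1}\\
\gamma_e(\tM\mid\C)&\le\sum_j\gamma_e(N_j\mid\Ba(N_{j-1})\vee\C),\label{i2}\\
\gamma_e(N_j\mid\Ba(N_{j-1})\vee\C)&\le\frac{m_{e,j}}{m_j}\,h_j(\C),\label{i3}
\end{align}
where the right side of \eqref{i3} is read as $0$ if $j$ is not large. Since $\sum_{e=(w,i)}m_{e,j}\le m_j$,
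formula \eqref{sum} then forces equality throughout, which proves the proposition.

{\em Proof of \eqref{i1}.} By Lemma~\ref{slopes}(c), $Q_0$ is generated over $\Z[u]$ by a finite set, which is a
generator of $\Ba$ for the shift. So \eqref{past} gives $h(\C)=H(Q_0\mid\Ba(Q_1)\vee\C)$. Use the notation of the
previous subsection with $b=1$, and let $T_i$ be the group of elements of $Q_0$ of type $i$. Then
$Q_0=Q_1+\sum_iT_i$ by Lemma~\ref{slopes}(d). By Claim~\ref{c3} the characters of $T_i$ have the same joint
conditional law given $\cG_1$ as given $\cH_i$. Hence
$$h(\C)\le\sum_iH(T_i\mid\cG_1)=\sum_iH(T_i\mid\cH_i)\le\sum_i\gamma_{(w,i)}(\tM\mid\C).$$

{\em Proof of \eqref{i2}.} Let $N\subset N'$ be submodules, and write $N_{[b]}=N\cap M^e_b$ and
$N'_{[b]}=N'\cap M^e_b$. By the chain rule and invariance, with $\C$ omitted from the conditions,
\begin{align*}
n\gamma_e(N'\mid\C)=H(N'_{[0]}\mid N'_{[n]})&\le H(N_{[0]}\mid N_{[n]})+H(N'_{[0]}\mid N'_{[n]}+N_{[0]})\\
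&=n\gamma_e(N\mid\C)+\sum_{a=0}^{n-1}H(N'_{[0]}\mid N'_{[1]}+N_{[-a]}).
\end{align*}
The terms of the last sum tend to $\gamma_e(N'\mid\Ba(N)\vee\C)$ as $a\to\infty$. Divide by $n$, let $n\to\infty$,
and apply the result to each pair $N_{j-1}\subset N_j$.

{\em Proof of \eqref{i3}.} The ring $\Lambda$ is flat over $R$. So the modules $\Lambda\otimes N_j$ filter $V$,
with quotients $W=\Lambda\otimes O_j$, and they split according to slopes. If $j$ is not large, then $W=0$. If $j$
is large, then $W$ is the algebra $\F_p((u))[Y]/(\phi_j)$, and its factor $W^e$ has dimension $m_{e,j}$.

The image $W_0$ of $V^e_0\cap(\Lambda\otimes N_j)$ is an $\F_p[[u]]$-lattice in $W^e$. Let $O_{[b]}$ be the image of
$N_j\cap M^e_b$ in $O_j$. As $N_{j-1}$ is dense in $\Lambda\otimes N_{j-1}$, the group $O_{[b]}$ consists of all
$z\in O_j$ whose component in $W^e$ lies in $u^bW_0$. As $O_j$ is dense in $W$, we get
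$O_{[0]}/O_{[b]}\cong W_0/u^bW_0$ for $b\in\mathbb N$. If $W^e=0$, the left side of \eqref{i3} is therefore zero.

Otherwise write $m=m_j$ and $m_e=m_{e,j}$. Let $U\subset O_{[0]}$ be the $\F_p$-span of $u^cF^i$, $0\le i<m$, for
some large $c$. The space $U_n=\sum_{i<n}u^iU$ has dimension $nm$. Let $0\ne z\in U_n\cap O_{[b]}$. The determinant
of multiplication by $z$ on $W$ is the norm of $z$ from $K_j$ to $\F_p(t)$. In the basis $(F^i)$ one sees that it
is a nonzero Laurent polynomial in $u$ of degree at most $nm+O(1)$. Its order at $u=0$ is at least $bm_e-O(1)$,
because $u^{-b}z$ stays bounded in $W^e$ and $z$ stays bounded in the other factors of $W$.

So $U_n\cap O_{[b]}=0$ for some $b=nm/m_e+O(1)$. For this $b$, the group $U_n+O_{[b]}$ has index
$p^{bm_e-nm}=O(1)$ in $O_{[0]}$. Therefore
$$b\,\gamma_e(N_j\mid\Ba(N_{j-1})\vee\C)\le H_j(U_n)+O(1)=nh_j(\C)+o(n),$$
which gives \eqref{i3}.
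\end{proof}

For an invariant $\C\supset\tPi$ put $\Phi_e\C=\bigcap_b(\Ba(M^e_b)\vee\C)$. It is invariant by
Lemma~\ref{slopes}(a). It lies between $\C$ and $\Ba(M^e_1)\vee\C$, so
$\gamma_e(\tM\mid\Phi_e\C)=\gamma_e(\tM\mid\C)$. Since each $h_j$ is nonincreasing, Proposition~\ref{shape} gives
\begin{equation}\label{phi}
h_j(\Phi_e\C)=h_j(\C)\qquad\text{whenever }m_{e,j}>0.
\end{equation}

For each large $j$ there are exponents $e,e'$ with $s_e\ne s_{e'}$ and $m_{e,j},m_{e',j}>0$. Indeed, suppose that
only one slope $s$ occurred. All conjugates of $F^{n_0}t^{-n_0s}\in K_j$ would then have valuation zero at both
$t=0$ and $t=\infty$. The coefficients of its minimal polynomial would be Laurent polynomials regular at both
points, hence constants, against Lemma~\ref{trans}.

Let $\mathcal Q$ be the intersection of the sigma-algebras $\Phi_{e'}\Phi_e\tPi$ over all pairs with
$s_e\ne s_{e'}$. By \eqref{phi}, used twice, $h_j(\mathcal Q)=h_j(\tPi)$ for all $j$. So $\mathcal Q=\tPi$ by
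\eqref{sum} and \eqref{test}.

Put $\J_e=\bigvee_n\I(g_e^{k^n})$. By Claim~\ref{c1}, for all $\chi\in\tM$ we have
$$\E(\chi\mid\Phi_e\tPi)=\chi\one_{B^e(\chi)},\qquad\E(\chi\mid\Phi_{e'}\Phi_e\tPi)=\chi\one_{B^{e,e'}(\chi)},$$
with $B^e(\chi)\in\J_e$ and $B^{e,e'}(\chi)\in\J_{e'}$. Moreover
$$B^{e,e'}(\chi)=\bigcap_{b\in\Z}\ \bigcup_{\psi\in M^{e'}_b}B^e(\chi-\psi).$$
Indeed, on the union $\chi$ is measurable for $\Ba(M^{e'}_b)\vee\Phi_e\tPi$, and off the union it is orthogonal to
every product of some $\psi\in M^{e'}_b$ and a $\Phi_e\tPi$-measurable function. So
$B^{e,e'}(\chi)\in\J_e\cap\J_{e'}$.

If $s_e\ne s_{e'}$, the group $\langle g_e,g_{e'}\rangle$ has finite index in $\Z^2$. Let $q$ be a common multiple
of $k$ and of all these indices. By the mean ergodic theorem, the projections onto $\I(g_e^{k^n})$ and
$\I(g_{e'}^{k^n})$ commute, and their product is the projection onto $\I(g_e^{k^n},g_{e'}^{k^n})$. Letting
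$n\to\infty$, we obtain
$$\J_e\cap\J_{e'}\subset\mathcal O:=\bigvee_n\I(F^{q^n},\s^{q^n}).$$
Let $B$ be the intersection of the sets $B^{e,e'}(\chi)$. Then $\chi\one_B$ is $\mathcal Q$-measurable and
$\E(\chi\mid\mathcal Q)$ vanishes off $B$. As $\mathcal Q=\tPi$, this gives $B(\chi)=B\in\mathcal O$, which is the
first assertion.

Finally let $\mu$ be $(F^q,\s^q)$-ergodic. If $\mathcal O$ were nontrivial, there would be an eigenfunction of
modulus one whose eigenvalue is a nontrivial character of some $(\Z/q^n\Z)^2$. One of its powers would have an
eigenvalue of prime order dividing $q$. That power would be nonconstant and $(F^q,\s^q)$-invariant, which is
impossible. So $G_x$ is constant. \qed

\subsection{Proof of Theorem~\ref{C}}

The CA $F'=\s^{-r-s}F^2$ is bipermutative with neighborhood $[-\rho,\rho]$, where $\rho=s-r$. Let $\alpha$ be the
partition by the coordinates in $[0,2\rho)$. Then $\bigvee_{i<n}F'^{-i}\alpha$ is the partition by the coordinates
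in $[-(n-1)\rho,(n+1)\rho)$. So the entropy of $F'$ relative to any invariant $\C$ is $2\rho\,h(\C)$. By
\eqref{test} and its analogue for $F'$, the Pinsker algebras of $F'$ and $\s$ in the natural extension coincide.
The Pinsker algebra is the tail of a finite generator, by the Rokhlin--Sinai theorem, so
$$\tPi=\Pi=\bigcap_nF^{-n}\Ba.$$

The function $\zeta_n=\overline\chi\,\E(\chi\mid F^{-n}\Ba)$ depends only on the class of $\chi$ mod
$F^nM=D_n^\perp$. Hence it is $\s^{p_n}$-invariant, and so it is measurable for $\Pi\subset F^{-n}\Ba$. As in
Claim~\ref{c1}, it is an indicator function. For almost every $x$, the characters with $\zeta_n(x)=1$ form the
annihilator of a subgroup $G_{n,x}\subset D_n$. Since $\zeta_n$ decreases to $\one_{B(\chi)}$, the group $G_x$ is
the closure of $\bigcup_nG_{n,x}$. This proves the first two assertions.

Assumption (2) implies that $\I(\s^{p_n})=\I(\s)$ for all $n$ \cite[proof of Theorem~3.3, Claim~1]{Sab}. So
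$\s G_x=G_{\s x}=G_x$. Since $M$ is a Noetherian $R$-module, there are only countably many closed shift-invariant
subgroups. The law of $G_x$ is thus an ergodic measure for the map $G\mapsto FG$ on a countable set. It is
therefore uniform on a periodic orbit $G,FG,\dots,F^{l-1}G$. Take for $\nu$ the measure $\mu$ conditioned on
$\{G_x=G\}$. This set is $\s$-invariant and has measure $1/l$, so $l=1$ if $\mu$ is $\s$-ergodic. \qed

\section{On the assumptions}

\subsection{The class of CA}

The implication (i)$\Rightarrow$(ii) of Theorem~\ref{A} also holds for affine CA. Let $c\in X$ be a constant
configuration, and let $\mu$ be invariant under $F+c$ and $\s$. View $\Z/k\Z$ as a group of constant
configurations. The map $(x,j)\mapsto(Fx+jc,j)$ is an algebraic CA on $X\times\Z/k\Z$. It has no soliton if $F$ has
none, and it preserves $\mu\times\delta_1$.

Theorem~\ref{B}, on the other hand, is special to dimension one.

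\begin{ex}
Let $F=\id+\s^{(1,0)}$ on $(\Z/2\Z)^{\Z^2}$. Choose the rows independently, each being uniformly distributed with
probability $1/2$ and zero otherwise. This measure is invariant, has positive entropy, and is ergodic for every
subgroup of finite index of the shift action. Every element of $G_x$ vanishes on the zero rows of $x$. If $G_x$
were constant it would thus be trivial, and the entropy would be zero. So $G_x$ is not constant.
\end{ex}

\subsection{Ergodicity and the subgroups of $D_\infty$}

\begin{cor}\label{common}
In Theorem~\ref{sab}, assumption (4) may be replaced by the following one, where $l$ is given by Theorem~\ref{C}:
every infinite $(F^l,\s)$-invariant subgroup of $D_\infty\cap\Sigma$ is dense in $\Sigma$.
\end{cor}
\begin{proof}
The group $G$ of Theorem~\ref{C} lies in $\Sigma$. Assumption (3) implies that $h_\mu(\s)>0$
\cite[Corollary~2.3]{Sab}, so $G$ is infinite. Then $G\cap D_\infty$ is infinite and $(F^l,\s)$-invariant. Hence
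$G=\Sigma$, $F\Sigma=\Sigma$ and $\mu=\nu=\lambda_\Sigma$.
\end{proof}

Both cases of assumption (4) imply the new one, the second because $l=1$. The integer $l$ cannot be avoided: the
statement which combines the weaker hypotheses of the two cases is false.

\begin{ex}
Let $\A=\F_4=\{0,1,\omega,\omega^2\}$, $z=\id+\s$ and $F=\omega z$, so that $p_1=1$. The map $F$ permutes cyclically
the three subgroups $\omega^i\F_2^{\Z}$. The average of their Haar measures satisfies (1), (2) and (3), and it is
not uniform. Yet the only infinite $(F,\s)$-invariant subgroup of $D_\infty$ is $D_\infty$ itself, which is dense.
Indeed, such a subgroup contains some $y\in D_{n+1}\setminus D_n$ for arbitrarily large $n$. It then contains
$zy$ and $\omega zy$, hence $\F_4[z]\,zy=D_n$.
\end{ex}

\subsection{Zero entropy}

The measures of Theorem~\ref{D} are infinitely divisible. Informally, they are sums modulo $2$ of a Poisson
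process of infinite Pascal triangles.

\begin{proof}[Proof of Theorem~\ref{D}]
Here $M=\F_2[t^{\pm1}]$. Let $|f|$ be the number of nonzero coefficients of $f\in M$, and let $S_j$ be the support
of $(1+t)^j$. By Lucas' theorem, $|S_j|$ is $2$ raised to the number of ones in the binary expansion of $j$. Put
$$\|f\|_n=3^{-n}\sum_{j<2^n}|(1+t)^jf|.$$
Then $\|1\|_n=1$ and $\|f\|_n\le|f|$. Pass to a subsequence along which $\|f\|_n$ has a limit $\|f\|$ for all $f$.

For $\theta>0$ there is a Bernoulli measure $\beta_\theta$ with Fourier coefficients $e^{-\theta|f|}$. Fix $c>0$.
The convolution of the measures $F^j\beta_{c3^{-n}}$, $0\le j<2^n$, has Fourier coefficients $e^{-c\|f\|_n}$. So
there is a probability measure $\mu^c$ with
$$\widehat{\mu^c}(f)=e^{-c\|f\|}.$$
These measures are distinct, because $\widehat{\mu^c}(1)=e^{-c}$. They are $\s$-invariant. They are $F$-invariant
because
$$\|(1+t)f\|_n-\|f\|_n=3^{-n}\big(|(1+t^{2^n})f|-|f|\big)\longrightarrow0.$$

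By Lucas' theorem again, $S_j$ meets each block $[i2^r,(i+1)2^r)$ in at most $|S_{j\bmod2^r}|$ points. So for
$n\ge r$,
\begin{equation}\label{lucas}
3^{-n}\sum_{|v|\le2^r}\sum_{j<2^n}|S_j\cap(S_j+v)|\le3\cdot3^{-n}\sum_{j<2^n}|S_j|\,|S_{j\bmod2^r}|=3\,(5/3)^r.
\end{equation}
Fix $f,f'\in M$ and put $\delta(v)=\|f\|+\|f'\|-\|f+t^vf'\|$. For two polynomials $a$ and $a'$, the number
$|a|+|a'|-|a+a'|$ is twice the size of the intersection of their supports. The support of $(1+t)^jf$ is covered by
$|f|$ translates of $S_j$, and likewise for $f'$. So $\delta\ge0$, and \eqref{lucas} gives
$\sum_{|v|\le2^r}\delta(v)=O((5/3)^r)=o(2^r)$. Since
$$\big|\widehat{\mu^c}(f+t^vf')-\widehat{\mu^c}(f)\,\widehat{\mu^c}(f')\big|\le c\,\delta(v),$$
the measure $\mu^c$ is weakly mixing for $\s$. It is not a point mass, so it is atomless.

On each finite window, $c\mapsto\mu^c$ is a continuous convolution semigroup on a finite group. It is thus the law
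of a continuous-time random walk started at $0$, and its support is a subgroup. So the support of $\mu^c$ is an
infinite closed shift-invariant subgroup. Every proper closed shift-invariant subgroup of $(\Z/2\Z)^{\Z}$ is
finite, so $\mu^c$ has full support. By Theorem~\ref{B}, $\mu^c$ is a $G$-lift. As $\mu^c$ is not uniform, $G$ is
finite, and the entropy is zero.
\end{proof}

\section{Applications to linear CA}

Let $\A=\Z/m\Z$ and let $F=\sum_vf_v\s^v$ act on $\A^{\Z^d}$, with $f_v\in\Z/m\Z$. For each prime $p\mid m$, let
$\Delta_p\subset\Z^d$ be the group generated by the differences of the $v$ for which $p\nmid f_v$. We assume that
no $\Delta_p$ is trivial, that is, that $F$ has at least two terms modulo each $p$. Then $F$ has no soliton.
Indeed, a soliton would have a multiple of prime order $p$, and this would give $F^n=t^v$ in the domain
$\F_p[t^{\pm1}]$.

\begin{theorem}\label{lin}
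Let $\mu$ be an $(F,\s)$-invariant probability measure. Suppose that one of the following holds:
\begin{enumerate}
\item[(a)] for each prime $p\mid m$, every subgroup of finite index of $\Delta_p$ acts ergodically;
\item[(b)] $d=1$, $F$ is bipermutative, and $\mu$ satisfies assumptions (1) and (2) of Theorem~\ref{sab}.
\end{enumerate}
Then $\mu$ is a $(m'\A)^{\Z^d}$-lift for some divisor $m'$ of $m$. In particular, $\mu$ is the uniform Bernoulli
measure if and only if its reduction modulo each prime $p\mid m$ has positive entropy.
\end{theorem}
\begin{proof}
Here $M=R$ and $V=\Lambda$. We first show that $G_x$ is constant. In case (b) this follows from Theorem~\ref{C},
since a $\s$-invariant subgroup is $F$-invariant.

In case (a), let $\chi$ belong to the $p$-primary part of $M$. Let $s$ be a vertex of the convex hull of
$\{v:p\nmid f_v\}$, and choose $w$ minimal on this set at $s$. The $p$-primary part of $V$ has the single slope
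$s$, so \eqref{main} gives $B(\chi)\in\bigvee_n\I(F^n\s^{-ns})$. This holds for every vertex, and the differences
of vertices generate a subgroup of finite index of $\Delta_p$. The projections onto these sigma-algebras commute,
as in the proof of Theorem~\ref{B}. Hence $B(\chi)$ lies in the join of the sigma-algebras of sets invariant under
the subgroups of finite index of $\Delta_p$, and it is trivial. Since $E_x$ is the sum of its primary parts, it
is constant.

In both cases $E_x$ is a fixed ideal $E$ of $R$, made of the $\Pi$-measurable characters. Every ideal of $\Lambda$
is generated by a divisor of $m$, so $\Lambda E=m''\Lambda$ with $m''\mid m$, and $E\subset m''R$. Write $m''$ as a
$\Lambda$-linear combination of elements of $E$ and truncate the coefficients. This shows that $m''\in E+P_b$ for
all $b$. By Claim~\ref{c4}, $m''\in E$. So $E=m''R$ and $G_x=(m'\A)^{\Z^d}$ with $m'=m/m''$. If $m'>1$, the
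reduction of $\mu$ modulo a prime factor of $m'$ has zero entropy. If $m'=1$, then $\mu$ is uniform.
\end{proof}

When $m$ is a product of two distinct primes, case (b) proves the conjecture of \cite[\S5.2]{Sab}: under (1) and
(2), a measure whose factors modulo both primes have positive entropy is uniform. When $m$ is a prime power,
Theorem~\ref{lin} supplies the conditions asked for in \cite[\S5.3]{Sab}. When $m$ is prime, it shows that in any
dimension a measure of positive entropy satisfying (a) is uniform. The corresponding statement of \cite{Piv08}
assumes multiple mixing.

\end{document}
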